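\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Spec}{Spec}
\def\pp{{\mathbb P}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fS{{\mathfrak S}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc Powers of the Hankel gradient ideal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $J$ be the gradient ideal of the determinant of the generic $m\times m$ Hankel matrix in characteristic zero. Mostafazadehfard and Simis proved that the minimal primary component of $J$ is the ideal of submaximal minors. We give an irredundant primary decomposition of every power of $J$. The associated primes of $J^\ell$ are the ideals of $(m-i)$-minors with $1\leq i\leq \min\{2\ell,m-1\}$, except that $i=2\ell-1$ is missing when $\ell\geq 2$. We also prove that the Rees algebra of $J$ is Cohen--Macaulay and write down its equations.
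\end{abstract}

\section{Introduction}

The partial derivatives of the generic determinant are its cofactors, so its gradient ideal belongs to the well developed theory of determinantal ideals. For a matrix with repeated entries the derivatives are only sums of cofactors, and that theory no longer applies. A basic instance is the generic Hankel matrix $\mathcal H_m=(x_{i+j})_{0\leq i,j\leq m-1}$ over $R=k[x_0,\ldots,x_{2m-2}]$, where $k$ is a field of characteristic zero and $m\geq2$. Let $J$ be the gradient ideal of $f=\det\mathcal H_m$, and consider the prime ideals
$$P_i=I_{m-i}(\mathcal H_m),\qquad 1\leq i\leq m-1.$$
Thus $P=P_1$ is the ideal of submaximal minors and $P_{m-1}$ is the irrelevant ideal $\fm$.

Mostafazadehfard and Simis \cite[Section 3.3]{MS} proved that $P$ is the minimal primary component of $J$. They conjectured that $P_2$ is the only embedded prime and that $J$ is of linear type, and verified both statements for $m=3$. Later, Cunha, Mostafazadehfard, Ramos and Simis \cite{CMRS} showed that $J$ is a reduction of $P$, and Nogueira \cite{Nog} showed that the degree of the polar map of $f$ is a Catalan number.

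For $P$ itself, Conca \cite{Conca} had found primary decompositions of all powers: the associated primes of $P^\ell$ are the $P_i$ with $i\leq\ell$. We solve the same problem for $J$. For every $\ell\geq1$ we obtain the irredundant primary decomposition
$$J^\ell=P^{(\ell)}\ \cap\bigcap_{\substack{2\leq i\leq\min\{2\ell,\,m-1\}\\ i\neq 2\ell-1}}\Bigl(\bigl(J^\ell+P_i^{\,\ell(i+1)}\bigr)R_{P_i}\cap R\Bigr).$$
The case $\ell=1$ contains the theorem of \cite{MS}. Embedded primes appear twice as fast for $J$ as for $P$, and they do not appear in order. For $m\geq5$, for instance, the associated primes of $J^2$ are $P_1,P_2,P_4$.

Our second result is that the Rees algebra of $J$ is Cohen--Macaulay. Both results come from a description of the modules $J^\ell/fJ^{\ell-1}$. One step of this description is to find the equations of the Rees algebra, which are linear, as predicted in \cite{MS}.

The paper is organized as follows. Section 2 collects facts on $f$ and on symmetric polynomials. Section 3 studies an algebra that describes the nilpotent structure of $\bigoplus_\ell J^\ell/fJ^{\ell-1}$. The main tool there is the Gordon filtration of Feigin and Stoyanovsky \cite{FS}, used as in the work on fusion products \cite{FJKLM}. Closely related invariants of vector groups were determined by Castravet and Tevelev \cite{CT}. Section 4 treats the Rees algebra (Theorem~\ref{CM}), and Section 5 the primary decomposition (Theorem~\ref{main}).

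\section{Preliminaries}

We may assume that $k$ is algebraically closed. Set $n=m-1$, $N=2n$ and $\Cat_i=\frac1{i+1}\binom{2i}{i}$. Let $S_r$ be the space of polynomials of degree $\leq r$ in one variable, with its usual $SL_2$-action. We write $\Delta$ for a Vandermonde product and $\Res(T,T')=\prod_{t\in T,\,t'\in T'}(t-t')$. Partitions, even of different sizes, are ordered lexicographically. The sign $\doteq$ means equality up to a nonzero constant depending only on the indices.

\subsection{The Hankel determinant}

Identify $S_N$ with $R_1$ by the map $x\colon t^i\mapsto x_i$. Then $\mathcal H_m$ is the matrix of the multiplication $S_n\otimes S_n\to S_N$. Hence $f$ is $SL_2$-invariant, and $J$ and the $P_i$ are $SL_2$-stable. The following reduction is known; see \cite[Lemma 3.1]{Brogan}.

\begin{Lemma}\label{reduction}
There are coordinates with $R[x_0^{-1}]=k[x_0'^{\pm1},x_1',\ldots,x_N']$ in which $f$ is a unit times the Hankel determinant of size $m-1$ in $x_2',\ldots,x_N'$. In this ring $J$ and the $P_i$, $i<n$, are extended from the corresponding ideals for size $m-1$.
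\end{Lemma}
\begin{proof}
Put $X(t)=\sum x_it^i$ and $1/X(t)=\sum x_i't^i$. Dividing $\sum x_{i+j}t^it'^j=\frac{tX(t)-t'X(t')}{t-t'}$ by $X(t)X(t')$ gives $x_0'-tt'\sum x'_{i+j+2}t^it'^j$. So $\mathcal H_m$ is congruent to the block diagonal matrix with blocks $x_0'$ and $-(x'_{i+j+2})$. Finally, the ideal generated by a function and its partial derivatives depends neither on the coordinates nor on a unit factor.
\end{proof}

Let $\cR=R[J\tau]$ be the Rees algebra. It is a quotient of $B=R[y_0,\ldots,y_N]$ through $y_i\mapsto(\partial f/\partial x_i)\tau$. Bidegree $(d,\ell)$ means degree $d$ in the $x_i$ and $\ell$ in the $y_i$. Put $y(t)=\sum y_it^i$ and $s=x(y)=\sum x_iy_i$, so that $s\mapsto mf\tau$. With the convention $x(t^{N+1})=0$, define for $\xi\in S_2$ and $b\in S_{N+2}$
$$\mu(\xi)=x(\xi y'-n\xi'y),\qquad
\Phi(b)=(x\otimes x)\Bigl(\frac{y(t)b(t')-y(t')b(t)}{t-t'}\Bigr)+\frac sm\,x(b').$$
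If $\beta$ is the coefficient of $t^{N+2}$ in $b$, the first summand of $\Phi(b)$ equals $(x\otimes x)(\phi_b)$, where
\begin{equation}\label{phi}
\phi_b=\frac{y(t)b(t')-y(t')b(t)}{t-t'}+\beta\bigl(t^{N+1}y(t')+t'^{N+1}y(t)\bigr)
\end{equation}
has degree $\leq N$ in each of $t,t'$.

\begin{Lemma}\label{syzygies}
The forms $\mu(\xi)$ and $\Phi(b)$ vanish in $\cR$.
\end{Lemma}
\begin{proof}
For $\mu$ this is the infinitesimal invariance of $f$. At a general point of the irreducible hypersurface $V(f)$, the functional $x$ is a combination of evaluations at $n$ points $w_a$. There the adjugate matrix has rank one, and $\sum(\partial f/\partial x_i)t^i$ is proportional to $\prod(t-w_a)^2$. So all $\phi_b(w_a,w_{a'})$ vanish. Thus $(x\otimes x)(\phi_b)$ maps to $f\,x(Lb)\tau$ for a linear map $L\colon S_{N+2}\to S_N$.

By torus weights, $L(t^i)=c_it^{i-1}$ with $c_0=c_{N+2}=0$. On $S_{N+1}$ the map $L$ commutes with translations, so there $Lb=c_1b'$. Substituting $b=ty$ and using $\mu(t)=0$ gives $-m^2f^2=c_1m^2f^2$. Hence $c_1=-1$.
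\end{proof}

\begin{Lemma}\label{lower}
The lengths of $\cR/(s)$ at its minimal primes not containing $\cR_+$ add up to at least $\Cat_0+\cdots+\Cat_n$.
\end{Lemma}
\begin{proof}
We induct from $n=0$, where $\cR/(s)=k[x_0,\tau]/(x_0\tau)$. By Lemma~\ref{reduction}, the primes not containing $x_0$ contribute at least $\Cat_0+\cdots+\Cat_{n-1}$. The polar map of $f$ has degree $\Cat_n$ \cite[Chapter 3]{Nog}. So $\cR\otimes_{k[y]}k(y)$ is a one-dimensional standard graded domain of multiplicity $\Cat_n$, in which $s$ is a nonzero linear form. Therefore the prime $\fm\cR$ contributes $\Cat_n$.
\end{proof}

\subsection{Tools from symmetric polynomials}

We view $\pp^d$ as the $d$th symmetric power of $\pp^1$. Sections of $\cO(r)$ are then symmetric polynomials of degree $\leq r$ in each variable. An assertion about $SL_2$-equivariant sheaves on a product of such spaces can be checked on the chart where no point is at infinity, since the translates of this chart cover the product.

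For a weakly decreasing sequence $\nu$ of nonnegative integers, let $\fS_\nu$ be its stabilizer and put $D_\nu(w)=\prod_{a<b}(w_a-w_b)^{2\nu_b}$. If $F$ is symmetric in $d=|\nu|$ variables, $F(w^\nu)$ is its value when $\nu_a$ of the variables equal $w_a$, for each $a$. For a partition $\nu$ of $d$, let $G_\nu$ be the ideal of symmetric polynomials with $F(w^{\nu'})=0$ for all partitions $\nu'>\nu$ of $d$. This is the Gordon filtration \cite{FS}.

\begin{Lemma}\label{gordon}
The map $F\mapsto F(w^\nu)$ sends $G_\nu$ onto $D_\nu k[w]^{\fS_\nu}$. The image is spanned by the images of the symmetrizations of the products $\prod_i\Delta(T_i)^2h_i(T_i)$. Here $\lambda$ is the conjugate of $\nu$, the variables are split into sets $T_i$ of sizes $\lambda_i$, and each $h_i$ is symmetric.
\end{Lemma}
\begin{proof}
An element $F\in G_\nu$ vanishes when $\nu_1+1$ variables coincide. Differentiating along this diagonal and using symmetry shows that $F(w_1^{\nu_1},t_1,t_2,\ldots)$ is divisible by $\prod(w_1-t_i)^2$. The quotient vanishes when $\nu_2+1$ of the $t_i$ coincide, and so on. Hence $D_\nu$ divides $F(w^\nu)$.

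Conversely, a term of the symmetrized product survives at $w^{\nu'}$ only if each $T_i$ receives distinct values. This forces $\nu'\leq\nu$. For $\nu'=\nu$ the value is $\doteq D_\nu\prod h_i(w_1,\ldots,w_{\lambda_i})$, and these products span.
\end{proof}

We also need Bethe's counting identity \cite{Kir} (see also the introduction of \cite{KN}). If $M$ is even and $m_i$ is the number of parts of $\lambda$ equal to $i$, then
\begin{equation}\label{bethe}
\sum_{|\lambda|=M/2}\ \prod_{i\geq1}\binom{M-2\sum_b\min(i,\lambda_b)+m_i}{m_i}=\Cat_{M/2}.
\end{equation}

\section{An auxiliary algebra}

Let $M\geq0$ be even, $E_M=k[p_1,\ldots,p_M]/(p_1^2,\ldots,p_M^2)$ and $z=(z_1,\ldots,z_M)$. In this section $\mu(\xi)=\sum\xi(z_i)p_i$ for $\xi\in S_2$. Put $\bar E_M=(k(z)\otimes E_M)/(\mu)$.

For $r\geq0$ let $W_r\subset k[z]\otimes E_M$ be the space of symmetric tensors in $(S_r\oplus pS_{r+2})^{\otimes M}$, and let $W_{r,e}$ be its part of degree $e$ in the $p_i$. Set $W_r=0$ for $r<0$. The direct sum $W=\bigoplus W_r$ is a bigraded ring with $\mu(\xi)\in W_{0,1}$, and we put $\bar W=W/(\mu)$. We write $W^M$ when $M$ must be specified. Define polynomials $q_a(t)$ with coefficients in $W_{1,a}$ by
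$$q(t,\delta)=\prod_{i=1}^M(t-z_i+\delta p_i)=\sum_aq_a(t)\delta^a.$$
The coefficients of $q_0$ generate a polynomial ring $k[q_0]$ in $M+1$ variables.

\subsection{Freeness}

Let $\nu=(\nu_1\geq\cdots\geq\nu_r\geq0)$ have sum $e$, and put $q_\nu=\prod_aq_{\nu_a}(t_a)$. Let $Q_{\geq\nu}\subset\bar W_{r,e}$ be spanned by the coefficients of all $q_{\nu'}$ of this bidegree with $\nu'\geq\nu$, and let $Q_\nu=Q_{\geq\nu}/Q_{>\nu}$. Let $V_\nu$ be the space of $\fS_\nu$-invariant polynomials whose degree in $t_a$ is at most
$$v_a=M-2\nu_a-2\sum_{b=1}^r\min(\nu_a,\nu_b).$$

\begin{Proposition}\label{free}
\begin{enumerate}
\item[\rm(a)] The $Q_{\geq\nu}$ exhaust $\bar W_{r,e}$, and $\varphi\mapsto\varphi(q_\nu)/D_\nu(t)$ is an isomorphism $Q_\nu^*\to V_\nu$.
\item[\rm(b)] $\bar W$ is a free $k[q_0]$-module of rank $\Cat_{M/2}$, with a basis in bidegrees $r\leq e\leq M/2$.
\item[\rm(c)] $\dim_{k(z)}\bar E_M=\Cat_{M/2}$, and each map $\bar W_r\to\bar E_M$ is injective.
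\end{enumerate}
\end{Proposition}
\begin{proof}
{\em Generators.} The space $W_r$ is spanned by the powers $g^{\otimes M}$ of general elements $g\in S_r\oplus pS_{r+2}$. For $r\geq1$, Lagrange interpolation shows that such a $g$ is a product of $r$ elements of $S_1\oplus pS_3$. A general element of the latter space has the form $c(t-z+\delta p)(1+p\xi)$, and $(1+p\xi)^{\otimes M}=\exp\mu(\xi)$ equals $1$ in $\bar W$. So $\bar W_0=k$, and the coefficients of the $q_a$ generate $\bar W$.

The elements $t-z+\delta p$ and $t-z+\delta pz^3/t^3$ differ by a factor $1+p\xi$. Expanding the $M$th tensor power of the second in $t$ shows that $\deg q_a\leq M-4a$ in $\bar W$.

{\em Relations.} We have
$$(t-z+\delta p)(t'-z+\delta'p)=(t-z)(t'-z)+p\bigl((\delta+\delta')(t-z)+\delta(t'-t)\bigr).$$
So the part of $q(t,\delta)q(t',\delta')$ of degree $c$ in $\delta,\delta'$ lies in $(\delta+\delta',t-t')^c$. Differentiate $\rho<c$ times in $t$ and set $t'=t$, $\delta'=1$. It follows that $\sum_aq_a^{(\rho)}q_{c-a}\delta^a$ is divisible by $(1+\delta)^{c-\rho}$. By Vandermonde, any $c-\rho$ of its coefficients are linear combinations of the others.

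Let $a\geq b$, $a+b=c$ and $\rho<2b$. There are at most $c-\rho$ indices from $b$ to $a$. Hence $q_a^{(\rho)}q_b$ is a combination of terms $q_{a'}^{(\rho)}q_{b'}$ with $\max(a',b')>a$. For $\varphi\in Q_\nu^*$ this says that $D_\nu$ divides $\varphi(q_\nu)$. Together with the degree bound, we get an injection $Q_\nu^*\to V_\nu$.

{\em Counting.} As a $k[q_0]$-module, $\bar W$ is generated by lifts of bases of the $Q_\nu$ with no zero part. For such a $\nu$, the space $V_\nu$ is nonzero exactly when $\lambda=(M/2-e,\nu_1,\ldots,\nu_r)$ is a partition. In that case $\dim V_\nu$ is the term of (\ref{bethe}) indexed by $\lambda$. So $\bar W$ needs at most $\Cat_{M/2}$ generators.

Since $\bigcup_rW_r=(k[z]\otimes E_M)^{\fS_M}$, Galois descent shows that the rank of $\bar W$ is $\dim\bar E_M$. Let $\partial_i=\partial/\partial p_i$ act on multilinear polynomials, and let $\eta_i=[p_i,\partial_i]$. This makes $E_M$ the $\mathfrak{sl}_2$-module $(k^2)^{\otimes M}$. For $\delta\neq0$ the operators
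$$\sum p_i,\qquad\sum\bigl(z_ip_i+\tfrac\delta2\eta_i\bigr),\qquad\sum\bigl(z_i^2p_i+\delta z_i\eta_i-\delta^2\partial_i\bigr)$$
are conjugate under $\exp(\delta^{-1}\sum z_ip_i)$ to a basis of the diagonal $\mathfrak{sl}_2$. Their joint cokernel therefore has dimension $\Cat_{M/2}$. Specializing to $\delta=0$ gives $\dim\bar E_M\geq\Cat_{M/2}$.

So the generators form a basis, and (b) and (c) follow. Also $\dim Q_\nu=\dim V_\nu$ when $\nu$ has no zero part. Appending $c$ zeros to $\nu$ multiplies $\dim V_\nu$ by $\dim k[q_0]_c$. Thus $\dim\bar W_{r,e}=\sum_\nu\dim V_\nu$, and all the injections in (a) are bijective.
\end{proof}

\subsection{Restriction to a double root}

Setting $z_{M-1}=z_M=w$ and $p_{M-1}=p_M=0$ defines a homomorphism
$$\res\colon\bar W^M\to k[w]\otimes\bar W^{M-2},\qquad q_a(t)\mapsto(t-w)^2q_a(t).$$
Put $\ell_1=1$. For $n\geq2$ put $\ell_n=n/2$ if $n$ is even and $\ell_n=(n+3)/2$ if $n$ is odd.

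\begin{Proposition}\label{threshold}
Let $M=2n\geq4$. The least value of $r+e$ for which $\res$ has a nonzero kernel on $\bar W_{r,e}$ is $\ell_n+1$.
\end{Proposition}
\begin{proof}
Take $\nu=(n/2)$ for even $n$ and $\nu=((n-1)/2,1)$ for odd $n$. Then $r+e=\ell_n+1$ and $v_1=0$. By Proposition~\ref{free}(a), $Q_{\geq\nu}$ is nonzero for $M$ and zero for $M-2$. So it lies in the kernel.

Now let $r\geq1$ and $r+e\leq\ell_n$. The map $\res$ respects the filtration, so it suffices to prove injectivity on each nonzero $Q_\nu$. Dually, we must show that
\begin{equation}\label{span}
V_\nu^M=\sum_{w\in k}\ \prod_{a=1}^r(t_a-w)^2\cdot V_\nu^{M-2}.
\end{equation}
The numbers $v_a$ are even and weakly increasing, with $v_a<v_{a+1}$ whenever $\nu_a>\nu_{a+1}$. Let $l$ be the number of nonzero parts of $\nu$.

We claim that $v_1\geq2$, and that $v_1\geq2r$ unless $l=1$ and $r\leq2$. If $l=0$, then $v_1=2n\geq2r$. If $l\geq1$, then $\nu_1\leq e-l+1$ and $2e\leq n+3-2r$, so
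$$v_1=2(n-e-\nu_1)\geq4r+2l-8.$$
This leaves only $r=l=1$. There $v_1=2n-4e\geq0$, and equality would force $r+e=\ell_n+1$. The claim is proved.

Suppose first that all $\nu_a$ are equal. A functional killing the right side of (\ref{span}) is a form of degree $r$ on $S_{v_1}$ that vanishes on the polynomials with a double root. It is zero, because the discriminant is irreducible of degree $2v_1-2>r$.

In the remaining cases it is enough, by averaging, to prove (\ref{span}) without the symmetry conditions. If $r\geq3$, then all $v_a\geq2r$ and $v_r\geq2r+2$. Any $r+1$ distinct values of $w$ give sections of $\cO(2,\ldots,2)$ with no common zero on $(\pp^1)^r$. Their Koszul complex gives (\ref{span}), since
$$H^i\bigl(\cO(v_1-2i-2,\ldots,v_r-2i-2)\bigr)=0\qquad(1\leq i\leq r).$$
If $r=2$, then $2\leq v_1\leq v_2-2$. The right side is an $SL_2$-submodule of $S_{v_1}\otimes S_{v_2}$. Taking $w=\infty$, it contains $1\otimes t^i$ for $0\leq i\leq v_1$. The $i$th transvectant of $1$ and $t^i$ is nonzero, so this submodule contains every Clebsch--Gordan summand.
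\end{proof}

\subsection{Elements with simple poles}

For $0\leq e\leq M$ and $\ell\geq0$ set
$$\alpha=M-2e+2+\ell,\qquad H_{e,\ell}=H^0\bigl(\pp^e\times\pp^{M-e},\cO(\alpha,\ell)\bigr).$$
For a polynomial $h$ symmetric in two groups of $e$ and $M-e$ variables, put
$$\theta(h)=\sum_{|I|=e}\frac{h(z_I;z_{I^c})}{\Res(z_I,z_{I^c})}\,p_I,\qquad p_I=\prod_{i\in I}p_i.$$
Let $h|_i=h(w',z';w',z'')$ be the result of giving the two groups $i$ common variables $w'_1,\ldots,w'_i$. It is zero by convention if $i>\min(e,M-e)$. In $\theta(h|_i)$ the $w'$ are parameters and $M$ is replaced by $M-2i$.

\begin{Lemma}\label{poles}
\begin{enumerate}
\item[\rm(a)] If $e>M/2$ and $\ell\geq1$, then $\theta(H_{e,\ell})=\sum_\xi\mu(\xi)\,\theta(H_{e-1,\ell-1})$.
\item[\rm(b)] If $0\leq i\leq e\leq M/2$ and $r=\ell-e+i$, then
$$\{\theta(h|_i):h\in H_{e,\ell},\ h|_{i+1}=0\}=H^0(\pp^i,\cO(\alpha+\ell))\otimes W^{M-2i}_{r,e-i}.$$
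\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Put $c=\ell+M-e-1$; this number is the same for $(e-1,\ell-1)$. Multiplication by $\Delta(z)$ identifies $\theta(H_{e,\ell})$ with $\bigwedge^e(pS_{c+2})\otimes\bigwedge^{M-e}S_c$. It turns $\mu(\xi)$ into the derivation of $\bigwedge(S_c\oplus pS_{c+2})$ induced by multiplication by $p\xi$. This derivation is skew-adjoint for the pairing into the top exterior power. So we must show that an element $g\in\bigwedge^\alpha(pS_{c+2})\otimes\bigwedge^\ell S_c$ killed by all $\mu(\xi)$ is zero.

We may assume $\alpha\geq0$ and view $g$ in $k(z)\otimes E_{\alpha+\ell}$. It has $\mathfrak{sl}_2$-weight $\alpha-\ell\leq0$ and is killed by $\sum p_i$, so it is killed by $\sum\partial_i$. It is also killed by $\sum z_ip_i$. Taking commutators, it is killed by all $\sum z_i^ap_i$, hence by every $p_i$. Since its degree $\alpha$ is less than $\alpha+\ell$, it is zero.

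(b) If $h|_{i+1}=0$, then $h|_i=\Res(z',z'')\,h'$ with $h'$ symmetric in each of $w',z',z''$. Without degree bounds, every such $h'$ occurs. Indeed, for $g$ symmetric in each of three groups, the polynomial
$$h(T;T'')=\sum_{T=T_0\sqcup T',\ |T_0|=i}g(T_0;T';T'')\frac{\Res(T',T'')}{\Res(T',T_0)}$$
has $h'=g(w';z';w',z'')$.

Let $\mathcal I_i$ be the ideal sheaf defined by the condition $h|_{i+1}=0$. By equivariance, $(\mathcal I_i/\mathcal I_{i-1})(\alpha,\ell)$ is the direct image of $\cO(\alpha+\ell,r+2,r)$ under the finite map from $\pp^i\times\pp^{e-i}\times\pp^{M-e-i}$. None of these sheaves has higher cohomology, because $\alpha+\ell\geq0$ and $r\geq-(e-i)\geq-(M-e-i)$. So every global section $h'$ lifts, and this is the assertion.
\end{proof}

\section{The gradient ideal. I: the Rees algebra}

Put $C=B/(s,\Phi)$ and $\bar C=C/(\mu)$. By Lemma~\ref{syzygies}, $\bar C$ maps onto $\cR/(s)$.

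\subsection{The components}

Let $\pp={\rm Proj}\,k[y_0,\ldots,y_N]$, and let $\mathcal C_d$ be the sheaf on $\pp$ defined by $\bigoplus_\ell C_{d,\ell}$. Let $\mathcal E_r$ be the cokernel of $y\colon S_{r-N}\otimes\cO(-1)\to S_r\otimes\cO$. Modulo $(y(t),y(t'))$, the polynomial (\ref{phi}) equals $y[t,t']\,b(t')$, where brackets denote divided differences. So $\Phi$ induces a map $\mathcal E_{N+2}(-1)\to\Sym^2\mathcal E_N$, and $\bigoplus\mathcal C_d$ is the quotient of $\Sym\mathcal E_N$ by its image. This map is $SL_2$-equivariant: for general $y$ it sends $b$ to the function on pairs of roots that equals $y'b$ on the diagonal and $0$ elsewhere.

A superscript $\circ$ on $C$ or $\bar C$ means that we set $y_N=1$. Let $A=k[y_0,\ldots,y_{N-1}]$. Then $x$ gives an $A$-linear map $A[t]/(y)\to C^\circ_1$. For $F\in A[t_1,\ldots,t_d]$ write $\langle F\rangle=x^{\otimes d}(F)$, using this map. The description above identifies
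\begin{equation}\label{local}
C_d^\circ=(A[t_1,\ldots,t_d]/\mathfrak a_d)^{\fS_d},\qquad\mathfrak a_d=\bigl(y(t_i),\ y[t_i,t_{i'}]\ (i\neq i')\bigr).
\end{equation}

For $0\leq j\leq n$ and $M=N-2j$, define $\eps_j\colon C^\circ\to k(w,z)[u_1,\ldots,u_j]\otimes E_M$ by
$$y(t)\mapsto\prod_{a=1}^j(t-w_a)^2\prod_{i=1}^M(t-z_i),\qquad x(b)\mapsto\sum_au_ab(w_a)+\sum_i\frac{b(z_i)}{y'(z_i)}\,p_i.$$
This homomorphism is well defined by (\ref{local}). It sends $\mu(\xi)$ to the element $\mu(\xi)$ of Section 3. Let $\bar\eps_j$ be the induced map modulo $\mu$. For a partition $\gamma$ with $j\leq n$ parts, let $\eps_\gamma$ and $\bar\eps_\gamma$ be the coefficients of $u^\gamma$ in $\eps_j$ and $\bar\eps_j$. They commute with multiplication by $\mu(\xi)$. We apply all these maps to bihomogeneous elements after setting $y_N=1$.

\begin{Lemma}\label{ci}
\begin{enumerate}
\item[\rm(a)] $C^\circ$ is a complete intersection of dimension $N$. Its minimal primes are the kernels $\fp_j$ of the maps $\eps_j$ taken modulo $(p)$. The length of $\bar C^\circ$ at $\fp_j$ is $\Cat_{n-j}$.
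\item[\rm(b)] The map $C_{d,\ell}\to H^0(\mathcal C_d(\ell))$ is surjective for $\ell\geq0$ and bijective for $\ell\geq1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Write $x(b)$ as the sum of the finite residues of $gb/y$, with $\deg g<N$. In the $2N$ coefficients of $g$ and $y$, the equations of $C^\circ$ are the $N$ equations $g^2\equiv0\bmod y$. The solutions for which $y$ has root multiplicities $e_i$ form an irreducible set of dimension $\sum(1+\lfloor e_i/2\rfloor)$. This is at most $N$, with equality exactly when all $e_i\leq2$. The first two assertions follow.

Near $\fp_j$, after an \'etale base change, write $y=\prod((t-w_a)^2-\delta_a)\prod(t-z_i)$. Put $p_i=g(z_i)$, and let $g\equiv\beta_a+\alpha_a(t-w_a)$ modulo the $a$th quadratic factor. The equations become $p_i^2=\alpha_a\beta_a=\beta_a^2+\delta_a\alpha_a^2=0$. The $\alpha_a$ are units, so $\beta_a=\delta_a=0$. The required length is therefore $\dim\bar E_M=\Cat_{n-j}$.

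(b) By (a) and equivariance, $\mathcal C_d$ has a Koszul resolution with terms
$$\mathcal K_i=\textstyle\bigwedge^i\mathcal E_{N+2}\otimes\Sym^{d-2i}\mathcal E_N\otimes\cO(-i).$$
The bundles $\mathcal E_r$ are $0$-regular, and so are direct summands of their tensor products. Hence $H^q(\mathcal K_i(\ell))=0$ for $q\geq\max(1,i-\ell)$. So $H^0(\mathcal K_0(\ell))=(B/(s))_{d,\ell}$ maps onto $H^0(\mathcal C_d(\ell))$ for $\ell\geq0$, and for $\ell\geq1$ the kernel is the image of $H^0(\mathcal K_1(\ell))$. Tensoring the two-term linear resolutions of $\mathcal E_{N+2}$ and $\Sym^{d-2}\mathcal E_N$ shows that this last space is a quotient of $S_{N+2}\otimes B_{d-2,\ell-1}$.
\end{proof}

\subsection{Leading coefficients}

For a partition $\gamma$ and an integer $r$, let $U_{\gamma,r}$ be the space of elements of $D_\gamma k[w]^{\fS_\gamma}$ of degree at most $N\gamma_a+2r$ in each $w_a$. The letters $\kappa,\kappa'$ denote partitions, possibly empty, with at most $n$ parts and no part equal to $1$. Let $\mathcal F_\kappa\subset H^0(\mathcal C_d(\ell))$ be the common kernel of the $\eps_{\kappa'}$ with $\kappa'>\kappa$.

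\begin{Lemma}\label{first}
Let $\ell\geq0$. The $\eps_\kappa$ have zero common kernel on $H^0(\mathcal C_d(\ell))$. If $\kappa$ has $j$ parts, $M=N-2j$ and $e=d-|\kappa|$, then
$$\eps_\kappa(\mathcal F_\kappa)=U_{\kappa,\ell-e}\otimes\theta(H_{e,\ell}),$$
which is read as zero unless $0\leq e\leq M$. If $g\in\mathcal F_\kappa$ and $\eps_\kappa(g)=D_\kappa\theta(h)$, with $h$ depending also on $w$, then $\eps_\gamma(g)\doteq D_\gamma\theta(h|_i)$ for $\gamma=(\kappa,1^i)$.
\end{Lemma}
\begin{proof}
Filter $C_d^\circ$ by the spaces $\langle A\otimes G_\nu\rangle$. Let $X_\nu\subset\Spec(A\otimes k[w]^{\fS_\nu})$ be the locus where $\prod(t-w_a)^{\min(\nu_a,2)}$ divides $y$. It is empty unless $\nu=(\kappa,1^e)$ with $j\leq n$ and $e\leq M$, and then it is an affine space. Elements of $\mathfrak a_d$, evaluated at $w^\nu$, vanish on $X_\nu$. By Lemma~\ref{gordon}, the rule $\langle F\rangle\mapsto h=F(w^\nu)/D_\nu$ therefore maps the $\nu$th graded piece onto $\cO(X_\nu)$.

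This map is also injective. The ideal of $X_\nu$ is generated by the coefficients of the remainder of $y$ modulo $\prod_{t_i\in T_1\sqcup T_2}(t-t_i)$, evaluated at $T_i=(w_1,\ldots,w_{\lambda_i})$. By Lemma~\ref{gordon} it suffices to see that $\Delta(T_1)\Delta(T_2)$ multiplies these coefficients into $\mathfrak a_d$. By Newton interpolation they are combinations of divided differences $y[T]$ with $T\subset T_1\sqcup T_2$. If $T$ lies in one $T_i$, then $y[T]$ is a combination of values of $y$ with denominator $\Delta(T_i)$. Otherwise $y[T]$ is obtained from $y[t,t']$ by taking divided differences in $t$ over $T\cap T_1$ and in $t'$ over $T\cap T_2$. In both cases $\Delta(T_1)\Delta(T_2)\,y[T]\in\mathfrak a_d$.

For $\gamma=(\kappa,1^i)$ and $F\in A\otimes G_\nu$ we have
$$\eps_\gamma\langle F\rangle\doteq\sum_{|I|=e-i}\frac{F(w^\gamma,z_I)}{\prod_{c\in I}y'(z_c)}\,p_I,\qquad
\frac{D_\nu(w,z_I)}{\prod_{c\in I}y'(z_c)}\doteq\frac{D_\gamma(w)}{\Res(z_I,z_{I^c})}.$$
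This gives the formula for $\eps_\gamma$. For $i=0$ it shows that $\eps_\kappa$ is injective on the $\nu$th piece. So our filtration is the one defined by the kernels of the $\eps_{\kappa'}$.

It remains to pass from the chart to $\pp$. In $\pp\times(\pp^1)^d$ impose that the divisors $t_i$ and $t_i+t_{i'}$ $(i\ne i')$ be contained in the divisor of $y$. Let $Y\subset\pp\times\pp^d$ be the quotient of this scheme by $\fS_d$; it is finite over $\pp$. By (\ref{local}) and equivariance, $\mathcal C_d$ is the direct image of $\cO_Y(0,N)$. The ideals $G_\nu$ extend to equivariant ideal sheaves on $\pp^d$, so they filter $\mathcal C_d$.

By the computation on the chart, the $\nu$th piece of $\mathcal C_d(\ell)$ is the direct image of a line bundle on $\bigl((\pp^1)^j/\fS_\kappa\bigr)\times\pp^e\times\pp^{M-e}$. Counting degrees in $F(w^\nu)/D_\nu$, this bundle has degrees $\alpha$ and $\ell$ on the last two factors. Its degree in $w_a$ is
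$$N\kappa_a+2(\ell-e)-\deg_{w_a}D_\kappa\ \geq\ \kappa_a(M+2)-2e>0.$$
Since also $\alpha>-e$, none of the pieces has higher cohomology. Taking global sections proves the lemma.
\end{proof}

We record the case $\kappa=\emptyset$. An element $g\in\mathcal F_\emptyset$ has the form $\langle\Delta^2H\rangle$, and so for every $j$
\begin{equation}\label{minor}
\eps_j(g)\doteq\sum_T\Delta(T)^2\,h(T;T^c)\prod_{w_a\in T}u_a\prod_{z_i\in T}\frac{p_i}{y'(z_i)}.
\end{equation}
Here $T$ runs over the sets of $d$ distinct roots of $y$, and $T^c$ lists the remaining roots with multiplicity.

Now fix a bidegree $(d,\ell)$. For a partition $\gamma$ with $j\leq n$ parts put
$$e=d-|\gamma|,\qquad r=\ell-e,\qquad\Pi_\gamma=U_{\gamma,r}\otimes\bar W^{N-2j}_{r,e}.$$
Let $F_\gamma\subset C_{d,\ell}$ be the common kernel of all $\eps_{\gamma'}$ with $\gamma'>\gamma$. The {\em leading coefficient} of $g\in\bar C_{d,\ell}$ is the nonzero $\bar\eps_\gamma(g)$ with $\gamma$ largest, if there is one.

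\begin{Proposition}\label{leading}
For $\ell\geq0$, every nonzero element of $\Pi_\gamma$ is a leading coefficient. For $\ell\geq1$, every nonzero $g\in\bar C_{d,\ell}$ has a leading coefficient $\bar\eps_\gamma(g)$. This coefficient lies in $\Pi_\gamma$, and $g$ has a representative in $F_\gamma$.
\end{Proposition}
\begin{proof}
Write $\gamma=(\kappa,1^i)$, and note that $e+j$ does not depend on $i$. Lemmas \ref{ci}(b), \ref{first} and \ref{poles}(b) give
\begin{equation}\label{onto}
\eps_\gamma(F_\gamma)=U_{\gamma,r}\otimes W^{N-2j}_{r,e}\qquad\text{if }e+j\leq n.
\end{equation}
If $e+j>n$, then $\Pi_\gamma=0$ by Proposition~\ref{free}(b). The first assertion follows.

Let $\ell\geq1$ and $g\neq0$. Choose a representative $\tilde g\in F_\gamma$ with $\gamma$ as small as possible. By Lemmas \ref{ci}(b) and \ref{first}, no representative of $g$ in $F_\gamma$ is killed by $\eps_\gamma$.

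If $e+j>n$, Lemmas \ref{poles}(a) and \ref{first} allow us to subtract a sum $\sum\mu(\xi)g_\xi$, with $g_\xi\in C_{d-1,\ell-1}$ mapping into $\mathcal F_\kappa$, so that $\eps_\kappa(\tilde g)$ becomes zero. Then all $\eps_{(\kappa,1^{i'})}(\tilde g)$ vanish, a contradiction. Thus $e+j\leq n$, and $\bar\eps_\gamma(g)\in\Pi_\gamma$ by (\ref{onto}).

If $\bar\eps_\gamma(g)=0$, then Proposition~\ref{free}(c) gives $\eps_\gamma(\tilde g)\in U_{\gamma,r}\otimes\sum\mu(\xi)W_{r,e-1}$. By (\ref{onto}) in bidegree $(d-1,\ell-1)$ we could again cancel $\eps_\gamma(\tilde g)$. Hence $\bar\eps_\gamma(g)\neq0$.
\end{proof}

\begin{Proposition}\label{equations}
One has $\bar C=\cR/(s)$ and $\cR=B/(\mu,\Phi)$. In particular, $J$ is of linear type.
\end{Proposition}
\begin{proof}
The minimal primes of $\cR/(s)$ have dimension $N+1$ and are $SL_2$-stable. Those not containing $\cR_+$ therefore avoid $y_N$, and they correspond to some of the $\fp_j$. Comparing Lemmas \ref{lower} and \ref{ci}(a) shows that $\bar C\to\cR/(s)$ becomes an isomorphism at every $\fp_j$.

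Let $g$ be a bihomogeneous element of the kernel; we may assume $\ell\geq1$. In $\bar C^\circ$ it is killed by an element outside $\fp_j$, and $\bar\eps_j$ maps that element to a nonzerodivisor. So $\bar\eps_j(g)=0$ for all $j$, and $g=0$ by Proposition~\ref{leading}.

Since $s$ is a nonzerodivisor on $\cR$, the kernel $K$ of $B/(\mu,\Phi)\to\cR$ now satisfies $K=sK$. Thus $K=0$.
\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{Theorem}\label{CM}
The Rees algebra of $J$ is Cohen--Macaulay.
\end{Theorem}
\begin{proof}
We filter $\bar C=\cR/(s)$ by ideals whose nonzero quotients are Cohen--Macaulay of dimension $N+1$. Let $\fn_{e,j}$ be the bigraded ideal of elements $g$ with $\bar\eps_i(g)\in(p)^e$ for all $i$ and $\bar\eps_i(g)\in(p)^{e+1}$ for $i<j$. Thus $\fn_{0,0}=\bar C$ and $\fn_{e,n+1}=\fn_{e+1,0}$. The same conditions define ideals $\fn^\circ_{e,j}$ of $\bar C^\circ$.

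The chain ends at the common kernel of the $\bar\eps_j$. By Proposition~\ref{leading} this kernel lies in $R$, and its elements vanish on $V(f)$ because $\eps_n$ kills them. It contains $f$, since $fy_N=0$ in $\cR/(s)$. So it is $fR\simeq R$, which is Cohen--Macaulay of dimension $N+1$.

Let $\sigma_{e,j}$ be the part of $\bar\eps_j$ of degree $e$ in the $p_i$. In each bidegree it is injective on $\fn_{e,j}/\fn_{e,j+1}$. To describe the image put $M=N-2j$, $\bar W_e^\circ=\bigcup_r\bar W^M_{r,e}\subset\bar E_M$, and
$$\Gamma_j=u_1\cdots u_j\,\Delta(w)^2\cdot k[w]^{\fS_j}\Bigl[\sum_au_aw_a^i:\ i\geq0\Bigr].$$
Let $\Gamma_{j,r}\subset\Gamma_j$ consist of the elements in which the coefficient of each monomial $u^\gamma$ has degree $\leq N\gamma_a+2r$ in $w_a$.

\smallskip
{\bf Step 1.} $\sigma_{e,j}(\fn^\circ_{e,j})=\Gamma_j\otimes\bar W_e^\circ$.

Letting $\ell$ grow, we may use Proposition~\ref{leading} and (\ref{onto}) on the chart, without degree bounds. Let $\gamma$ have $j$ parts and conjugate $\lambda$, and let $e+j\leq n$. Consider products
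$$g=g_1\prod_{i\geq2}\langle\Delta(T_i)^2h_i(T_i)\rangle,\qquad g_1\in F_{(1^j)}\subset C^\circ_{j+e},\quad|T_i|=\lambda_i,$$
with $h_i$ symmetric over $k$, and call $(e,j)$ their type. They are modelled on the products of minors in \cite{Conca}.

By (\ref{minor}), every $\eps_{j'}$ maps the $i$th factor to a multilinear polynomial in $u$ of degree $\leq\lambda_i$. Hence $g\in F_\gamma$, and the class of $g$ lies in $\fn^\circ_{e,j}$. Moreover $\sigma_{e,j}(g)\in\Gamma_j\otimes\bar W^\circ_e$, and
$$\bar\eps_\gamma(g)\doteq\bar\eps_{(1^j)}(g_1)\prod_{i\geq2}(\Delta^2h_i)(w_1,\ldots,w_{\lambda_i}).$$
By (\ref{onto}) these coefficients span $D_\gamma k[w]^{\fS_\gamma}\otimes\bar W_e^\circ$. So $\bar C^\circ$ has a basis of such products whose leading coefficients form bases of these spaces.

Expand a nonzero element of $\fn^\circ_{e,j}$ in this basis, and let $(e',j')$ be the lexicographically least type that occurs. Only terms of that type contribute to $\sigma_{e',j'}$, and their leading coefficients prevent cancellation. So $(e',j')\geq(e,j)$. Thus $\sigma_{e,j}(\fn^\circ_{e,j})$ is spanned by the images of the basis elements of type $(e,j)$, which gives one inclusion. The $R$-multiples of the elements $g_1$ give the other.

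For $e=0$ this argument also shows the following. If $u^\gamma$ is the largest monomial in an element of $\Gamma_j$, its coefficient lies in $D_\gamma k[w]^{\fS_\gamma}$.

\smallskip
{\bf Step 2.} $\fn_{e,j}/\fn_{e,j+1}\simeq\bigoplus_r\Gamma_{j,r}\otimes\bar W_{r,e}$, where $r=\ell-e$.

Let $g\in B_{d,\ell}$ and $|I|=e$. The definition of $\eps_j$ shows that the coefficient of $u^\gamma p_I$ in $\eps_j(g)$ is a rational function of degree at most $N\gamma_a+2r$ in $w_a$. Its degree in $z_i$ is at most $r+2$ for $i\in I$ and at most $r$ for $i\notin I$.

The sheaf of $\bigoplus_rW_{r,e}$ on $\pp^M={\rm Proj}\,k[q_0]$ is the direct image of $\cO(2,0)$ from $\pp^e\times\pp^{M-e}$. The bounds in $z$ say that, over $k(w,u)$, the degree $e$ part of $\eps_j(g)$ is a rational section of its $r$th twist with no pole along the hyperplane at infinity. The same then holds for its image in the sheaf of the free module $\bigoplus_r\bar W_{r,e}$. If $g$ represents an element of $\fn_{e,j}$, this image has no other pole, by Step 1. Hence $\sigma_{e,j}(g)\in\Gamma_{j,r}\otimes\bar W_{r,e}$.

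By the last remark of Step 1, the targets for all $(e,j)$ have total dimension at most $\sum_\gamma\dim\Pi_\gamma$ in bidegree $(d,\ell)$. By Proposition~\ref{leading}, the quotients $\fn_{e,j}/\fn_{e,j+1}$ have at least this total dimension. So all the injections are bijective.

\smallskip
{\bf Step 3.} These modules are Cohen--Macaulay.

Regard $\pp^j$ as the space of polynomials $\pi=\prod(t-w_a)$. Let $\mathcal V$ be the cokernel of $\pi\colon S_{N-j}\otimes\cO(-1)\to S_N\otimes\cO$. It is a $0$-regular bundle of rank $j$ with determinant $\cO(N-j+1)$. Division by $u_1\cdots u_j\Delta(w)^2$ identifies $\Gamma_j$ with the sections of $\Sym\mathcal V$ on the affine chart. The degree bounds are the conditions at $w_a=\infty$, so
$$\Gamma_{j,r}=H^0\bigl(\pp^j,\Sym\mathcal V\otimes\cO(M+2+2r)\bigr).$$

Let $X\subset\pp^j\times\Spec B$ be defined by $x(\pi S_{N-j})=0$ and $\pi^2\mid y$. Then $X=\Spec\Sym(\mathcal V\oplus\cO(2)^{M+1})$ is smooth of dimension $N+1$ and proper over $\Spec B$, and $\omega_X=\cO_X(3M+2)$.

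On the module of Step 2, $x_i$ acts as $\sum u_aw_a^i$ and $y$ acts as $\pi^2q_0$. By Proposition~\ref{free}(b), that module is a direct sum of modules $H^0(X,\mathcal L)$, where $\mathcal L=\cO_X(M+2+2\rho)$ and $0\leq\rho\leq M/2$. Both $\mathcal L$ and $\omega_X\otimes\mathcal L^{-1}=\cO_X(2M-2\rho)$ have no higher cohomology, by $0$-regularity. Grothendieck duality now shows that ${\rm Ext}^i_B(H^0(X,\mathcal L),B)=0$ for $i\neq N+1$. Since $\dim B=2N+2$, this is the required statement.
\end{proof}

\section{The gradient ideal. II: primary decomposition of the powers}

\begin{Lemma}\label{torsion}
For $\ell\geq1$, the space $H^0_\fm(\bar C)_{e,\ell}$ is isomorphic to the kernel of $\res$ on $\bar W^N_{\ell-e,e}$.
\end{Lemma}
\begin{proof}
The elements $\bar\eps_0(x_i)$ are nilpotent, while $\bar\eps_j(x_0)$ is a nonzerodivisor for $j\geq1$. By Proposition~\ref{leading}, an element $g\in\bar C_{e,\ell}$ is therefore $\fm$-torsion exactly when $\bar\eps_j(g)=0$ for all $j\geq1$. Such an element lies in the image of $F_\emptyset$, which $\bar\eps_0$ identifies with $\Pi_\emptyset=\bar W^N_{\ell-e,e}$.

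For $g\in F_\emptyset$ we have $h|_1=0$, so $h(T;T^c)=\Res(T,T^c)\,h'(T;T^c)$. In (\ref{minor}) the terms in which $T$ contains a double root vanish. In the other terms $\Delta(T)^2\Res(T,T^c)$ cancels $\prod y'(z_i)$ up to a fixed sign. Thus
$$\eps_j(g)\doteq\sum_Ih'(z_I;z_{I^c},w,w)\,p_I.$$
So $\bar\eps_j(g)$ is, up to a nonzero constant, obtained from $\bar\eps_0(g)$ by applying $\res$ $j$ times. By Proposition~\ref{free}(c), these all vanish for $j\geq1$ if and only if $\res\bar\eps_0(g)=0$.
\end{proof}

\begin{Proposition}\label{vertex}
The ideal $\fm$ is associated to $R/J^\ell$ if and only if $\ell\geq\ell_n$. Moreover, $H^0_\fm(R/J^\ell)$ vanishes in degrees $\geq m\ell$.
\end{Proposition}
\begin{proof}
If $n=1$, then $J=\fm$ and both assertions are clear. Let $n\geq2$. Multiplication by $f$ identifies the socle of $R/J^\ell$ with the socle of $J^{\ell+1}/fJ^\ell$. Indeed, if $\fm g\subset J^\ell$, then $fg\in J^{\ell+1}$ by Euler's formula. Conversely, if $\fm g'\subset fJ^\ell$, then $f$ divides $g'$ and $\fm(g'/f)\subset J^\ell$.

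By Proposition~\ref{equations}, $J^{\ell+1}/fJ^\ell=\bigoplus_e\bar C_{e,\ell+1}$. By Lemma~\ref{torsion}, its socle is nonzero exactly when $\res$ has a kernel on some $\bar W^N_{r,e}$ with $r+e=\ell+1$. The kernel of $\res$ is a submodule of a free $k[q_0]$-module, so this condition persists as $\ell$ grows. Proposition~\ref{threshold} now gives the first assertion.

A socle element $g$ of $R/J^\ell$ corresponds to $e=\deg g-n\ell+1$. Since $\bar W_0=k$, we have $r\geq1$ and $e\leq\ell$. Thus $\deg g<m\ell$. The top degree of $H^0_\fm(R/J^\ell)$ consists of socle elements, so the second assertion follows.
\end{proof}

\begin{Theorem}\label{main}
Let $m\geq2$ and $\ell\geq1$. The associated primes of $R/J^\ell$ are $P_1$ and the $P_i$ with
$$2\leq i\leq\min\{2\ell,m-1\},\qquad i\neq2\ell-1.$$
For these indices, including $i=1$, the ideals $\mathfrak q_i=\bigl(J^\ell+P_i^{\,\ell(i+1)}\bigr)R_{P_i}\cap R$ form an irredundant primary decomposition of $J^\ell$. The minimal component $\mathfrak q_1$ is the symbolic power $P^{(\ell)}$.
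\end{Theorem}
\begin{proof}
Associated primes are $SL_2$-stable and $R_1$ is irreducible, so an associated prime other than $\fm$ does not contain $x_0$. By Lemma~\ref{reduction}, Proposition~\ref{vertex} and induction on $m$, the associated primes are the $P_i$ with $\ell\geq\ell_i$. This condition holds for $i=1$, for even $i\leq2\ell$, and for odd $i$ with $3\leq i\leq2\ell-3$. That is the stated list.

Iterating Lemma~\ref{reduction} identifies $R_{P_i}$, together with the ideal $J$, with the local ring at the origin for the Hankel matrix of size $i+1$ over an extension field of $k$. For $i=1$ this gives $JR_P=PR_P$, so $\mathfrak q_1=P^{(\ell)}$. In general $\mathfrak q_i$ is $P_i$-primary, and the degree bound in Proposition~\ref{vertex} shows that $(\mathfrak q_i/J^\ell)_{P_i}$ has no $P_i$-torsion. So the submodule $(\bigcap\mathfrak q_i)/J^\ell$ of $R/J^\ell$ has no associated prime, and it is zero.
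\end{proof}

The theorem decides when $R/J^\ell$ has depth zero, but we have not determined its depth in general. For $m\geq2\ell+1$, the associated prime $P_{2\ell}$ shows that the depth is at most $2(m-1-2\ell)$.

\begin{Question}\rm
Is ${\rm depth}\,R/J^\ell=2(m-1-2\ell)$ whenever $m\geq2\ell+1$?
\end{Question}

\end{document}
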